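\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{rem}[thm]{\sc Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\tfrac{\rm d}{{\rm d}t}}

\begin{document}
\title{Sharp stability conditions and optimal error bounds for linear
discretizations of anisotropic phase field models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett, Garcke and N\"urnberg found linear, unconditionally stable finite
element approximations of anisotropic Allen--Cahn and Cahn--Hilliard equations
when the anisotropy is a sum of ellipsoidal norms. We determine all
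anisotropies that admit a linearization of their type, and we construct one.
We then prove a second stability estimate, for the gap between the energy and
its Moreau envelope. For uniformly elliptic anisotropies and constant mobility
it yields the optimal error bound $O(h+\tau)$, with no coupling of $h$ and
$\tau$ and with assumptions on the data only. This applies in particular to
the original scheme. For crystalline anisotropies every affine linearization
can increase the energy, but after a regularization we obtain convergence for
all convex anisotropies.
\end{abstract}

\section{Introduction}

The anisotropic Cahn--Hilliard equation
\begin{equation}\label{eq:CH}
u_t=\nabla\cdot(b(u)\nabla w),\qquad
w+f=-\eps\,\nabla\cdot A'(\nabla u)+\eps^{-1}\Psi'(u)
\end{equation}
is a diffuse interface model for surface diffusion and crystal growth. We pose
it in $\Omega\times(0,T)$, with $\Omega\subset\R^d$, $d=2,3$, a bounded
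polyhedral domain. Here $\eps>0$, $f\in\R$, the mobility $b\in C([-1,1])$ is
nonnegative, and $\Psi$ is the obstacle potential: $\Psi(s)=\frac12(1-s^2)$ for
$|s|\le1$, and $\Psi(s)=\infty$ otherwise. The second equation is therefore a
variational inequality. The underlying energy is
\[
\F(u)=\int_\Omega \eps\,A(\nabla u)+\eps^{-1}\Psi(u)-f\,u\dx,\qquad
A=\tfrac12\gamma^2 .
\]
By an \emph{anisotropy} we mean a continuous function $\gamma$ on $\R^d$ that
is positive away from the origin and satisfies $\gamma(sp)=s\gamma(p)$ for
$s\ge0$. It need not be even or convex. We measure its asymmetry by
\[
\rho:=\max_{p\ne0}\gamma(-p)/\gamma(p)\ge1 .
\]

We impose $u(\cdot,0)=u_0$ and the natural boundary condition
$A'(\nabla u)\cdot\nu=0$, and we consider three problems:
\begin{itemize}
\item[(N)] equation \eqref{eq:CH} with $f=0$ and $b(u)\,\partial_\nu w=0$ on
$\partial\Omega$;
\item[(D)] equation \eqref{eq:CH} with $w=0$ on $\partial\Omega$, so that $f$
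represents the supercooling;
\item[(AC)] the Allen--Cahn equation, in which $f=0$ and $u_t=-w$ replaces the
first equation in \eqref{eq:CH}.
\end{itemize}
After an affine change of $w$ and a scaling of time, these are the problems
discretized by Barrett, Garcke and N\"urnberg in \cite{BGN}. Those authors take
$r=1$ in the family
\begin{equation}\label{eq:g}
\gamma(p)=\Big(\sum_{\ell=1}^L[\gamma_\ell(p)]^r\Big)^{1/r},\qquad
\gamma_\ell(p)=[G_\ell\,p\cdot p]^{1/2},\qquad r\ge1,
\end{equation}
with $G_\ell$ symmetric and positive definite. They replace $A'(\nabla U^n)$ by
$B(\nabla U^{n-1})\nabla U^n$, for a matrix field $B$ with
\begin{equation}\label{eq:BGN}
B(q)\,p\cdot(p-q)\ge A(p)-A(q)\qquad\forall\ p,q\in\R^d .
\end{equation}
Each time step is then a linear variational inequality, and their main theorem
says that the energy decreases for all mesh sizes $h$ and time steps $\tau$.
Convergence is not addressed there.

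Our purpose is to find the exact range of this method and its rate of
convergence. We call $A$ \emph{semiconcave} if
$p\mapsto A(p)-\frac12\Lambda p\cdot p$ is concave for some symmetric positive
definite matrix $\Lambda$. We prove the following.
\begin{enumerate}
\item A bounded field $B$ with \eqref{eq:BGN} exists if and only if $A$ is
semiconcave and $\rho\le\sqrt2$, and then there is a closed formula for one.
An extrapolation removes the restriction on $\rho$. The resulting linear
schemes are unconditionally stable (Theorems~\ref{thm:char}
and~\ref{thm:stab}).
\item If a convex $\gamma$ has a kink away from the origin, then every affine
linearization of $A'$ can increase the energy, however small the time step
(Theorem~\ref{thm:kink}).
\item For positive mobility and every convex $\gamma$, regularized if
necessary, subsequences of discrete solutions converge to a weak solution as
$h$ and $\tau$ tend to zero independently (Theorem~\ref{thm:conv}).
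\item If $A'$ is Lipschitz and strongly monotone and $b$ is constant, then the
error in $L^2(0,T;H^1(\Omega))$ is $O(h+\tau^{1/2})$ for initial data of finite
energy. It is $O(h+\tau)$, which is optimal, if the initial chemical potential
has the natural regularity (Theorem~\ref{thm:err}). This covers the schemes of
\cite{BGN} with constant mobility as they stand.
\end{enumerate}
In the last two results $\Omega$ is convex and the meshes are shape regular.
The main new tool is Theorem~\ref{thm:second}, which controls the numerical
dissipation without any continuity of $B$.

We now describe related work. The case $r>1$ of \eqref{eq:g} is treated in
\cite{BGN2}, but with a matrix that depends on the new time level, so that the
scheme is nonlinear. Some anisotropies that are not even are handled in
\cite{GLNS} by means of piecewise constant $G_\ell$. For smooth strictly convex
anisotropies, Gr\"aser, Kornhuber and Sack \cite{GKS} prove stability of
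implicit schemes, and of linearized ones with a sufficiently large
stabilization parameter. A nonlinear convex splitting that allows nonconvex
anisotropies appears in \cite{LLX}. In parametric finite element methods,
stabilized matrices for general anisotropies go back to \cite{BJL}, and
$\gamma(-p)\le3\gamma(p)$ is the optimal condition for the corresponding local
energy estimate \cite{BLYZ}; see \cite{JSZ} for a nonlinear method without this
condition. Theorem~\ref{thm:char} is a phase field counterpart of these results.

First order error bounds for nonsmooth gradient flows are known for the
implicit Euler method \cite{Rulla,NSV}, and Barrett and Blowey \cite{BB} proved
an optimal bound for the isotropic obstacle problem. For schemes with a lagged
coefficient, Bartels, Diening and Nochetto \cite{BDN} obtain, for regularized
singular $p$-Laplace flows, time errors of order $\tau^{1/2}$ multiplied by
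negative powers of $h$. Bartels and R\r{u}\v{z}i\v{c}ka \cite{BR} prove
convergence of such schemes under a condition that links $\tau$ only to the
regularization. Well-posedness of \eqref{eq:CH} with a logarithmic potential is
studied in \cite{GKW}. We know of no earlier error bound for the schemes of
\cite{BGN}.

Section~\ref{sec:2} contains the linearization, Section~\ref{sec:3} the schemes
and the two stability estimates, and Section~\ref{sec:4} the convergence
analysis.

\section{Stable Linearizations of $A'$}\label{sec:2}

For a symmetric matrix $S$ we write $|p|_S^2=Sp\cdot p$. We call a bounded
field $B$ of symmetric matrices \emph{admissible} if
\begin{equation}\label{eq:adm}
A(p)\le A(q)+B(q)\,q\cdot(p-q)+\tfrac{\rho^2}2\,|p-q|^2_{B(q)}
\qquad\forall\ p,q\in\R^d .
\end{equation}
Replacing $p$ by $sp$ and letting $s\to\infty$ gives
$A(p)\le\frac{\rho^2}2|p|_{B(q)}^2$, so $B$ is uniformly positive definite. If
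$A$ is convex, then \eqref{eq:adm} forces $A$ to be differentiable, with
$A'(q)=B(q)\,q$.

Suppose that $A-\frac12|\cdot|_\Lambda^2$ is concave. Then for each $q$ there is
a vector $\xi=\xi(q)$, equal to $A'(q)$ where this exists, such that
\begin{equation}\label{eq:super}
A(p)\le A(q)+\xi\cdot(p-q)+\tfrac12|p-q|_\Lambda^2\qquad\forall\ p\in\R^d .
\end{equation}
Taking $p=sq$ with $s\to1^\pm$ shows that $\xi\cdot q=2A(q)$. We set
\begin{equation}\label{eq:B}
B(q):=\Lambda-\frac{\Lambda q\otimes\Lambda q}{|q|_\Lambda^2}
+\frac{\xi\otimes\xi}{\xi\cdot q}\quad(q\ne0),\qquad B(0):=\Lambda .
\end{equation}
This is the BFGS update of $\Lambda$ for the secant condition $B(q)\,q=\xi$,
familiar from quasi-Newton methods \cite{NW}.

\begin{lem}\label{lem:B}
The field \eqref{eq:B} is admissible, and $B(q)\le2\Lambda$.
\end{lem}
\begin{proof}
For $q=0$, homogeneity and \eqref{eq:super} give $\xi=0$ and
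$A\le\frac12|\cdot|_\Lambda^2$, which implies \eqref{eq:adm}. For $q\neq0$ we
may assume by scaling that $\gamma(q)=1$, so that $\xi\cdot q=1$. The choice
$p=q-\Lambda^{-1}\xi$ in \eqref{eq:super} gives $\xi\cdot\Lambda^{-1}\xi\le1$.
Hence $\xi\otimes\xi\le\Lambda$ and $B(q)\le2\Lambda$.

Write $p=tq+y$ with $\Lambda q\cdot y=0$, and let $a=\xi\cdot y$ and
$s=\xi\cdot p=t+a$. The right hand side of \eqref{eq:adm} equals
\[
R:=s-\tfrac12+\tfrac{\rho^2}2\big[(s-1)^2+|y|_\Lambda^2\big].
\]
If $t>0$, we use \eqref{eq:super} at $p/t$ and multiply by $t^2$ to obtain
\begin{equation}\label{eq:tpos}
A(p)\le\tfrac12t^2+ta+\tfrac12|y|_\Lambda^2
=\tfrac12\big(s^2-a^2+|y|_\Lambda^2\big).
\end{equation}
By continuity this also holds for $t=0$. As
$\frac12s^2=s-\frac12+\frac12(s-1)^2$ and $\rho\ge1$, we get $A(p)\le R$.
If $t<0$, then \eqref{eq:tpos} applies to $-p$, and so
$A(p)\le\rho^2A(-p)\le\frac{\rho^2}2(s^2-a^2+|y|_\Lambda^2)$. Since now $s<a$,
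\[
R-A(p)\ge(\rho^2-1)(\tfrac12-s)+\tfrac{\rho^2}2a^2
\ge\tfrac12(\rho^2-1)(1-a)^2\ge0 .\qedhere
\]
\end{proof}

Given $\mu>0$, we approximate $A'(p)$ by
\begin{equation}\label{eq:F}
F(q,p):=B(q)\,[\,q+\mu\,(p-q)\,].
\end{equation}
The choice $\mu=1$ gives the form $B(q)\,p$ of \cite{BGN}. If $B$ is
admissible, then
\begin{equation}\label{eq:Fstab}
F(q,p)\cdot(p-q)\ge A(p)-A(q)+\big(\mu-\tfrac{\rho^2}2\big)\,|p-q|_{B(q)}^2 .
\end{equation}

\begin{thm}\label{thm:char}
For an anisotropy $\gamma$ and $\mu>0$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is a bounded map $B:\R^d\to\R^{d\times d}$ such that
$F(q,p)\cdot(p-q)\ge A(p)-A(q)$ for all $p,q\in\R^d$.
\item[\rm(ii)] $A$ is semiconcave and $\rho^2\le2\mu$.
\end{itemize}
\end{thm}
\begin{proof}
Lemma~\ref{lem:B} and \eqref{eq:Fstab} show that (ii) implies (i). Assume (i).
Then $A(p)\le A(q)+B(q)q\cdot(p-q)+C|p-q|^2$. So $A-C|\cdot|^2$ has a
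supergradient at every point and is concave. For $p=sq$ we have
\[
A(sq)-A(q)\le(s-1)\,[1+\mu(s-1)]\,B(q)q\cdot q .
\]
Letting $s\to1^\pm$ gives $B(q)q\cdot q=2A(q)$. Letting $s\to-\infty$ then gives
$A(-q)\le2\mu A(q)$.
\end{proof}

\begin{rem}\rm
Every anisotropy in $C^2(\R^d\setminus\{0\})$ has a semiconcave $A$, and any
upper bound for $A''$ serves as $\Lambda$. Consider for example the planar
$k$-fold anisotropy $1+\beta\cos k\theta$, with $0\le\beta<1$. For even $k$ one
can always take $\mu=1$. For odd $k$ this is possible exactly when
$\beta\le3-2\sqrt2$.
\end{rem}

The error analysis will need $A\in C^1(\R^d)$ and constants $m,M>0$ with
\begin{equation}\label{eq:H}
(A'(p)-A'(q))\cdot(p-q)\ge m\,|p-q|^2,\qquad |A'(p)-A'(q)|\le M\,|p-q| .
\end{equation}
The next lemma gives explicit linear schemes for the whole family \eqref{eq:g}.

\begin{lem}\label{lem:r}
Let $\gamma$ be given by \eqref{eq:g}. Then \eqref{eq:H} holds. Put
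$\omega_\ell(q)=\gamma_\ell(q)/\gamma(q)$ for $q\neq0$, and
$\omega_\ell(0)=L^{-1/r}$. If $r\le2$, then
$D(q):=\sum_\ell[\omega_\ell(q)]^{r-2}G_\ell$ is admissible. If $r\ge2$, then
one can take $\Lambda=(r-1)\sum_\ell G_\ell$ in \eqref{eq:B}.
\end{lem}
\begin{proof}
We have $\sum_\ell\omega_\ell^r=1$. At $p\ne0$, differentiation gives
$\gamma'=\sum_\ell\omega_\ell^{r-1}\gamma_\ell'$ and
\[
A''=D+(r-2)\,S,\qquad
S:=\sum_\ell\omega_\ell^{r-2}\,\gamma_\ell'\otimes\gamma_\ell'
-\gamma'\otimes\gamma' .
\]
By the Cauchy--Schwarz inequality $S\ge0$. Each matrix
$G_\ell-\gamma_\ell'\otimes\gamma_\ell'$ is positive semidefinite with kernel
$\R p$, and $\gamma'\cdot p>0$. Hence $A''\ge D-S>0$. As $A''$ is continuous and
homogeneous of degree zero away from the origin, \eqref{eq:H} follows.
For $r\ge2$ we also have $A''\le(r-1)D\le(r-1)\sum_\ell G_\ell$. For $r\le2$,
H\"older's inequality gives
\[
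\sum_\ell[\gamma_\ell(p)]^r\le
\Big(\sum_\ell[\omega_\ell(q)]^{r-2}[\gamma_\ell(p)]^2\Big)^{r/2}
\Big(\sum_\ell[\omega_\ell(q)]^r\Big)^{1-r/2}.
\]
Thus $A(p)\le\frac12|p|^2_{D(q)}$, with equality for $p=q$. This is
\eqref{eq:adm} with $\rho=1$.
\end{proof}

For $r=1$, the field $D$ and the last argument are those of \cite{BGN}.

\section{Finite Element Approximations}\label{sec:3}

Let $S^h$ be the space of continuous piecewise linear functions on a conforming
simplicial mesh of $\Omega$ of size $h$, and let $\pi^h$ be the nodal
interpolation operator. We put
\[
\K=\{\eta\in H^1(\Omega):|\eta|\le1\},\qquad K^h=\K\cap S^h .
\]
The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $|\cdot|_0$, and the
$H^j$ norm is $\|\cdot\|_j$. The lumped inner product is
$(v,z)^h=\int_\Omega\pi^h[vz]\dx$, with norm $|\cdot|_h$. The time steps
$\tau_n=t_n-t_{n-1}$, where $0=t_0<\dots<t_N=T$, are arbitrary, and
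$\tau=\max_n\tau_n$.

We let $Y=H^1(\Omega)$, $H^1_0(\Omega)$, $L^2(\Omega)$ for (N), (D), (AC),
respectively, and we assume that $Y^h:=Y\cap S^h\ne\{0\}$. We set
$a^n(v,\chi)=(\pi^h[b(U^{n-1})]\nabla v,\nabla\chi)$ for (N) and (D), and
$a^n(v,\chi)=(v,\chi)^h$ for (AC). Given $U^0\in K^h$, the scheme determines
$(U^n,W^n)\in K^h\times Y^h$, with increment $V^n:=U^n-U^{n-1}$, from
\begin{subequations}\label{eq:S}
\begin{align}
&(V^n,\chi)^h+\tau_n\,a^n(W^n,\chi)=0\qquad\forall\ \chi\in Y^h,\label{eq:Sa}\\
&\eps\,\big(F(\nabla U^{n-1},\nabla U^n),\nabla[\chi-U^n]\big)
\ge(W^n+f+\eps^{-1}U^{n-1},\chi-U^n)^h\qquad\forall\ \chi\in K^h.\label{eq:Sb}
\end{align}
\end{subequations}
For $r=1$ in \eqref{eq:g}, $B=D$ and $\mu=1$ these are the schemes of
\cite{BGN}. The discrete energy and the \emph{numerical dissipation} are
\begin{align*}
\F^h(v)&:=\eps\int_\Omega A(\nabla v)\dx+\tfrac1{2\eps}\big(|\Omega|-|v|_h^2\big)
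-f\,(v,1),\\
\D^n&:=\F^h(U^{n-1})-\F^h(U^n)-\tau_n\,a^n(W^n,W^n).
\end{align*}
Unconditional stability means that $\D^n\ge0$.

\begin{thm}\label{thm:stab}
Let $A$ be semiconcave, $B$ admissible and $\mu\ge\rho^2/2$. Then \eqref{eq:S}
has a solution, $U^n$ is unique, $(U^n,1)=(U^0,1)$ in case {\rm(N)}, and
\begin{equation}\label{eq:stab}
\D^n\ge\eps\big(\mu-\tfrac{\rho^2}2\big)\int_\Omega
|\nabla V^n|^2_{B(\nabla U^{n-1})}\dx+\tfrac1{2\eps}|V^n|_h^2 .
\end{equation}
\end{thm}
\begin{proof}
Let $Z\subset Y^h$ be the kernel of $a^n$, and let $X$ be its orthogonal
complement in $S^h$ for $(\cdot,\cdot)^h$. For $v\in X$ define
$\G v\in Y^h\cap X$ by $a^n(\G v,\chi)=(v,\chi)^h$ for all $\chi\in Y^h$. Then
\eqref{eq:Sa} says that $V^n\in X$ and $W^n+\tau_n^{-1}\G V^n\in Z$. With
$B=B(\nabla U^{n-1})$, we minimize
\[
\tfrac{\eps\mu}2(B\nabla v,\nabla v)+\tfrac1{2\tau_n}(\G v,v)^h
+\eps\,(B\nabla U^{n-1},\nabla v)-(f+\eps^{-1}U^{n-1},v)^h
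\]
over the nonempty polytope $\{v\in X:U^{n-1}+v\in K^h\}$. The quadratic part
vanishes only if $v$ is a constant orthogonal to $Y^h$, that is, if $v=0$. So
there is a unique minimizer $V^n$. All constraints are affine, and hence the
constraint $v\in X$ has a Lagrange multiplier in $Z$. The resulting necessary
and sufficient optimality conditions are \eqref{eq:S}. In case (N) we have
$1\in Z$, which gives conservation of mass.

As in \cite{BGN}, we take $\chi=W^n$ in \eqref{eq:Sa} and $\chi=U^{n-1}$ in
\eqref{eq:Sb}. This yields
\[
\eps\,(F(\nabla U^{n-1},\nabla U^n),\nabla V^n)+\tau_na^n(W^n,W^n)
\le f\,(V^n,1)+\tfrac1{2\eps}\big(|U^n|_h^2-|U^{n-1}|_h^2-|V^n|_h^2\big),
\]
and \eqref{eq:stab} follows from \eqref{eq:Fstab}.
\end{proof}

Crystalline anisotropies are excluded from Theorem~\ref{thm:stab}. The next
result shows that no other affine approximation of $A'$ can include them.

\begin{thm}\label{thm:kink}
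Let $\gamma$ be convex and not differentiable at some $q\neq0$. Suppose that
$F(q,p)=\xi+S(p-q)$, with $\xi\in\partial A(q)$ and $S\in\R^{d\times d}$. Then
there are a simplex $\Omega$ and $U^0\in K^h$, on the mesh with one element,
with the following property. For all small $\tau_1$, the scheme \eqref{eq:S} for
{\rm(N)} with $b=1$ has a solution with $\F^h(U^1)>\F^h(U^0)$.
\end{thm}
\begin{proof}
Choose $\xi'\in\partial A(q)\setminus\{\xi\}$. As
$\xi\cdot q=\xi'\cdot q=2A(q)>0$, the two vectors are linearly independent. So
there is a symmetric positive definite $Q_0$ with $\xi'\cdot Q_0^{-2}\xi<0$. Let
$\Omega$ have vertices $x_j$ with $\sum_jx_j=0$ and
$Q:=\frac1{d+1}\sum_jx_j\otimes x_j=s^2Q_0$; a linear image of a regular simplex
will do. We take $s$ so small that $U^0=q\cdot x$ satisfies $|U^0|\le\frac12$.

Since $(p\cdot x,z\cdot x)^h=|\Omega|\,Qp\cdot z$, the functions
$U^1=p\cdot x\in K^h$ and $W^1=z\cdot x$ solve \eqref{eq:S} if
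\[
Q(p-q)+\tau_1z=0,\qquad \eps F(q,p)=Qz+\eps^{-1}Qq .
\]
For small $\tau_1$ this system has a solution with $p=q+\tau_1v+O(\tau_1^2)$,
where $v=-Q^{-2}(\eps\xi-\eps^{-1}Qq)$. By convexity of $A$,
\[
\F^h(U^1)-\F^h(U^0)\ge\tau_1|\Omega|\,(\eps\xi'-\eps^{-1}Qq)\cdot v+O(\tau_1^2).
\]
As $s\to0$ we have
$s^4(\eps\xi'-\eps^{-1}Qq)\cdot v\to-\eps^2\,\xi'\cdot Q_0^{-2}\xi>0$. It remains
to fix $s$ small, and then to take $\tau_1$ small.
\end{proof}

From now on $\Omega$ is convex and the meshes are shape regular, though not
necessarily quasi-uniform. The letter $C$ denotes constants independent of $h$
and of the time steps. For (N) and (D) let $R^h:Y\to Y^h$ be the Ritz projection
of the Laplacian, with the mean value preserved in case (N). We use the standard
estimates
\begin{subequations}\label{eq:std}
\begin{align}
&|\chi|_0\le|\chi|_h\le C|\chi|_0,\qquad
|(\chi,z)-(\chi,z)^h|\le Ch^{1+j}\|\chi\|_j\,|\nabla z|_0,\quad j=0,1,
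\label{eq:lump}\\
&|\eta-\pi^h\eta|_0+h\,\|\eta-\pi^h\eta\|_1\le Ch^2\|\eta\|_2,\label{eq:int}\\
&|\eta-R^h\eta|_0+h\,\|R^h\eta\|_1\le Ch\,\|\eta\|_1,\label{eq:ritz}
\end{align}
\end{subequations}
for $\chi,z\in S^h$, and for $\eta\in H^2(\Omega)$ and $\eta\in Y$,
respectively. We also use Ehrling's inequality: for every $\beta>0$,
\begin{equation}\label{eq:ehr}
|v|_0\le\beta\,|\nabla v|_0+C_\beta\,\|v\|_{Y'}\qquad\forall\ v\in H^1(\Omega).
\end{equation}

For the rest of this section we assume that
\begin{equation}\label{eq:ass}
\text{\eqref{eq:H} holds},\qquad b=1,\qquad B\text{ is admissible},\qquad
\mu>\rho^2/2 .
\end{equation}
Theorem~\ref{thm:stab} gives $\sum_n\D^n\le C$, and this leads only to a time
error of order $\tau^{1/2}$. For order $\tau$ we need $\sum_n\D^n$ to be small.
The classical route subtracts consecutive time levels. Here that produces
$B(\nabla U^n)-B(\nabla U^{n-1})$, which need not be small, because $B$ is in
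general discontinuous at the origin and $\nabla U^n$ vanishes in the pure phases.
We use a second Lyapunov functional instead.

Under \eqref{eq:ass}, the form $a^n=:a^h$, the space $X$ and the operator $\G$
from the proof of Theorem~\ref{thm:stab} do not depend on $n$. On $X$ we define
the semi-inner product $\langle v,z\rangle_{-h}=(\G v,z)^h$, with seminorm
$\|\cdot\|_{-h}$. Then
\begin{equation}\label{eq:dual}
\|v\|_{Y'}\le C\,(\|v\|_{-h}+h\,|v|_0)\qquad\forall\ v\in X .
\end{equation}
For (AC) this is clear. For (N) and (D) it follows from \eqref{eq:std} and
\[
(v,\eta)=(v,\eta-R^h\eta)+[(v,R^h\eta)-(v,R^h\eta)^h]+a^h(\G v,R^h\eta).
\]
By \eqref{eq:ehr} and \eqref{eq:dual} there are $h_0,\lambda>0$ such that, for
$h\le h_0$,
\begin{equation}\label{eq:gar}
\eps^{-1}|v|_h^2\le\tfrac{\eps m}4|\nabla v|_0^2+\lambda\,\|v\|_{-h}^2
\qquad\forall\ v\in X .
\end{equation}
Moreover, \eqref{eq:H} implies for all $v,z\in S^h$ that
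\begin{equation}\label{eq:semi}
\F^h(z)\ge\F^h(v)+(\F^h)'(v)[z-v]+\tfrac{\eps m}2|\nabla(z-v)|_0^2
-\tfrac1{2\eps}|z-v|_h^2 .
\end{equation}

\begin{lem}\label{lem:evi}
Under \eqref{eq:ass} there is a constant $C_1>0$ such that, for all
$\chi\in K^h$,
\begin{equation}\label{eq:evi}
(W^n,\chi-U^n)^h+\F^h(U^n)\le\F^h(\chi)-\tfrac{\eps m}4|\nabla(\chi-U^n)|_0^2
+\eps^{-1}|\chi-U^n|_h^2+C_1\D^n .
\end{equation}
\end{lem}
\begin{proof}
Since $B(q)q=A'(q)$, we have $|F(q,p)-A'(p)|\le C|p-q|$. With $z=\chi-U^n$, the
inequality \eqref{eq:Sb} therefore gives
\[
(W^n,z)^h\le(\F^h)'(U^n)[z]+C\,|\nabla V^n|_0\,|\nabla z|_0
+\eps^{-1}|V^n|_h\,|z|_h .
\]
Now apply \eqref{eq:semi} and Young's inequality, and note that
$|\nabla V^n|_0^2+|V^n|_h^2\le C\D^n$ by \eqref{eq:stab}.
\end{proof}

All the $U^n$ lie in $K^h_*:=K^h\cap(U^0+X)$. With $\sigma:=(1+2C_1)\,\tau$ we
define on $K^h_*$ the Moreau envelope of the energy and the associated gap,
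\[
\Phi(v):=\min_{z\in K^h_*}\Big\{\F^h(z)+\tfrac1{2\sigma}\|v-z\|_{-h}^2\Big\},
\qquad g(v):=\F^h(v)-\Phi(v)\ge0 .
\]
These quantities are used only in the analysis.

\begin{thm}\label{thm:second}
Assume \eqref{eq:ass} and $h\le h_0$. If $4\lambda\sigma\le1$, then
\begin{equation}\label{eq:second}
g(U^n)+\tfrac12\D^n\le g(U^{n-1})+4\lambda\sigma\,\tau_n\,a^h(W^n,W^n).
\end{equation}
Without any restriction on the time steps, it holds that
\begin{equation}\label{eq:sumD}
\sum_{n=1}^N\D^n\le2\,g(U^0)
+8\lambda\sigma\,\Big(\F^h(U^0)-\min_{K^h}\F^h\Big).
\end{equation}
\end{thm}
\begin{proof}
We omit the subscript $-h$, and first let $4\lambda\sigma\le1$. Put
$v=-V^n/\tau_n$. By \eqref{eq:Sa} we have $a^h(W^n,W^n)=\|v\|^2$ and
$(W^n,z)^h=\langle v,z\rangle$ for $z\in X$. So \eqref{eq:evi} and
\eqref{eq:gar} give
\begin{equation}\label{eq:p1}
\F^h(U^n)+\langle v,z-U^n\rangle\le\F^h(z)+\lambda\|z-U^n\|^2+C_1\D^n
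\qquad\forall\ z\in K^h_* .
\end{equation}
Let $P$ be a minimizer in the definition of $\Phi(U^{n-1})$, and put
$y=(U^{n-1}-P)/\sigma$. The optimality condition for $P$, together with
\eqref{eq:semi} and \eqref{eq:gar}, gives
\begin{equation}\label{eq:p2}
\F^h(P)+\langle y,z-P\rangle\le\F^h(z)+\lambda\|z-P\|^2
\qquad\forall\ z\in K^h_* .
\end{equation}

For $z\in K^h_*$ let $k=V^n-(z-P)$, so that $U^n-z=\sigma y+k$. By
\eqref{eq:p2} and $\frac1{2\sigma}\ge2\lambda$,
\begin{align*}
\F^h(z)+\tfrac1{2\sigma}\|U^n-z\|^2
&\ge\Phi(U^{n-1})+\langle y,V^n\rangle+\tfrac1{2\sigma}\|k\|^2
-\lambda\|V^n-k\|^2\\
&\ge\Phi(U^{n-1})+\langle y,V^n\rangle-2\lambda\|V^n\|^2 .
\end{align*}
We minimize over $z$ and use $\F^h(U^{n-1})-\F^h(U^n)=\D^n+\tau_n\|v\|^2$. This
yields
\begin{equation}\label{eq:p3}
g(U^{n-1})-g(U^n)\ge\D^n-\tau_n\langle y-v,v\rangle-2\lambda\tau_n^2\|v\|^2 .
\end{equation}

Next we add \eqref{eq:p1} with $z=P$ to \eqref{eq:p2} with $z=U^n$, and obtain
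\[
\langle y-v,U^n-P\rangle\le2\lambda\|U^n-P\|^2+C_1\D^n .
\]
Since $U^n-P=\sigma(y-v)+(\sigma-\tau_n)v$, it follows that
\[
\sigma(1-4\lambda\sigma)\|y-v\|^2+(\sigma-\tau_n)\langle y-v,v\rangle
\le4\lambda(\sigma-\tau_n)^2\|v\|^2+C_1\D^n .
\]
The first term is nonnegative, and $\sigma-\tau_n\ge2C_1\tau_n$. Hence
\[
\tau_n\langle y-v,v\rangle\le4\lambda\tau_n(\sigma-\tau_n)\|v\|^2+\tfrac12\D^n .
\]
Inserting this in \eqref{eq:p3} proves \eqref{eq:second}.

By Theorem~\ref{thm:stab}, both $\sum_n\D^n$ and $\sum_n\tau_na^h(W^n,W^n)$ are
at most $\F^h(U^0)-\min_{K^h}\F^h$. Thus \eqref{eq:sumD} follows by summation if
$4\lambda\sigma\le1$, and it is immediate otherwise.
\end{proof}

\section{Convergence and Error Bounds}\label{sec:4}

Let $\gamma$ be convex, $b>0$ and $u_0\in\K$. In case (N) we assume that
$|(u_0,1)|<|\Omega|$. We put $a(u;w,\eta)=(b(u)\nabla w,\nabla\eta)$ for (N) and
(D), and $a(u;w,\eta)=(w,\eta)$ for (AC). A \emph{weak solution} is a pair
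\[
u\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;Y'),\qquad w\in L^2(0,T;Y)
\]
such that $u(0)=u_0$ and, for almost every $t$, $u(t)\in\K$ and
\begin{subequations}\label{eq:W}
\begin{alignat}{2}
\langle u_t,\eta\rangle+a(u;w,\eta)&=0&\qquad&\forall\ \eta\in Y,\label{eq:Wa}\\
(w+f+\eps^{-1}u,\eta-u)&\le\eps\int_\Omega A(\nabla\eta)-A(\nabla u)\dx
&&\forall\ \eta\in\K .\label{eq:Wb}
\end{alignat}
\end{subequations}
If $A\in C^1$, the right hand side of \eqref{eq:Wb} can equivalently be replaced
by $\eps\,(A'(\nabla u),\nabla[\eta-u])$. We write $U$ for the piecewise linear
interpolant in time of the $U^n$, and we set $W=W^n$ on $(t_{n-1},t_n]$.

\subsection{Convex anisotropies}

\begin{thm}\label{thm:conv}
Consider a sequence of schemes \eqref{eq:S}. Let the $k$-th one use a convex
anisotropy $\gamma_k$, with asymmetry $\rho_k$, and an admissible field $B_k$.
Suppose that $\gamma_k\to\gamma$ locally uniformly and that
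$\mu>\sup_k\rho_k^2/2$. Let the initial values be bounded in $H^1(\Omega)$ and
converge to $u_0$ in $L^2(\Omega)$. If
\[
h\to0\qquad\text{and}\qquad\tau\,\beta_k\to0,\quad\text{where }
\beta_k:=\sup_q|B_k(q)|,
\]
then, for a subsequence, $U\to u$ in $C([0,T];L^2(\Omega))$ and
$W\rightharpoonup w$ in $L^2(0,T;Y)$, where $(u,w)$ is a weak solution.
\end{thm}
\begin{proof}
By homogeneity, $|A_k(p)-A(p)|\le o(1)|p|^2$. In particular $\beta_k$ is bounded
below, and so $\tau\to0$. Theorem~\ref{thm:stab} gives
\begin{equation}\label{eq:apriori}
\max_n\|U^n\|_1+\sum_n\tau_n\,a^n(W^n,W^n)+\sum_n\D^n\le C .
\end{equation}
Convexity gives $B_k(q)q\cdot(z-q)\le A_k(z)-A_k(q)$. Together with
\eqref{eq:Fstab} this implies
\[
F(q,p)\cdot(z-p)\le A_k(z)-A_k(p)+\mu\,B_k(q)(p-q)\cdot(z-q)
\qquad\forall\ z\in\R^d .
\]
Hence, by \eqref{eq:Sb}, \eqref{eq:stab} and the Cauchy--Schwarz inequality, for
all $\chi\in K^h$,
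\begin{equation}\label{eq:lim}
(W^n+f+\eps^{-1}U^{n-1},\chi-U^n)^h
\le\eps\int_\Omega A_k(\nabla\chi)-A_k(\nabla U^n)\dx+r_n\,(1+|\nabla\chi|_0),
\end{equation}
where $r_n=C(\beta_k\D^n)^{1/2}$ satisfies
$\sum_n\tau_nr_n^2\le C\tau\beta_k\to0$.

In case (N) we bound the mean value of $W^n$ as in \cite{BE}. We take
$\chi=\pm1$ in \eqref{eq:lim}, with the sign of $(W^n,1)$. The quantity
$|\Omega|-|(U^n,1)|=|\Omega|-|(U^0,1)|$ stays away from zero for large $k$, so
Poincar\'e's inequality gives $|(W^n,1)|\le C(1+|\nabla W^n|_0+r_n)$. Thus, in
all three cases,
\begin{equation}\label{eq:Wbd}
\|W\|_{L^2(0,T;Y)}\le C .
\end{equation}

For (N) and (D) we test \eqref{eq:Sa} with $R^h\eta$ and use \eqref{eq:std}. For
(AC) we use $U_t=-W$. In each case we obtain
$\|U(t)-U(s)\|_{Y'}\le C(|t-s|^{1/2}+h)$. By \eqref{eq:ehr},
\eqref{eq:apriori} and the Arzel\`a--Ascoli theorem, a subsequence of $U$
converges in $C([0,T];L^2(\Omega))$ to some $u$ with $u(0)=u_0$. We may also
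assume that $W\rightharpoonup w$. Since $\sum_n\tau_n|V^n|_0^2\le C\tau$, both
piecewise constant interpolants of the $U^n$ converge to $u$, strongly in
$L^2(0,T;L^2(\Omega))$ and weakly-$*$ in $L^\infty(0,T;H^1(\Omega))$. For each
$\beta>0$, uniform continuity of $b$ gives
$|\pi^h[b(\chi)]-b(\chi)|\le\beta+C_\beta h|\nabla\chi|$ for $\chi\in K^h$. So
the discrete mobilities converge to $b(u)$ in $L^2(0,T;L^2(\Omega))$.

Now take $\chi=\pi^h\eta$ in \eqref{eq:Sa}, with $\eta\in Y$ smooth, multiply by
$\varphi\in C_c^\infty(0,T)$ and integrate by parts in time. In the limit we
obtain \eqref{eq:Wa}, and hence $u_t\in L^2(0,T;Y')$. Finally take
$\chi=\pi^h\eta$ in \eqref{eq:lim}, with $\eta\in\K$ smooth, multiply by
$\varphi\ge0$ and integrate in time. The left hand side converges, by
\eqref{eq:lump} and the convergences above. On the right we use the weak lower
semicontinuity of convex integrals. Smooth functions are dense in $\K$, and so
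\eqref{eq:Wb} follows.
\end{proof}

\begin{rem}\rm
Every convex anisotropy is covered. If $A$ is semiconcave, take
$\gamma_k=\gamma$; the only condition is then $h,\tau\to0$. Otherwise let
\[
A_\delta(p)=\min_{z\in\R^d}\big\{A(z)+\tfrac1{2\delta}|p-z|^2\big\}.
\]
Then $(2A_\delta)^{1/2}$ is a convex anisotropy with asymmetry at most $\rho$,
which tends to $\gamma$ as $\delta\to0$. Lemma~\ref{lem:B} applies with
$\Lambda=\delta^{-1}I$, so one may choose $\delta=\tau^{1/2}$. The regularized
$l_1$-norm $\sum_j[\delta^2|p|^2+(1-\delta^2)p_j^2]^{1/2}$ of \cite{BGN} has
$|D|\le C/\delta$. For it, the limit solves the crystalline problem whenever
$h$, $\delta$ and $\tau/\delta$ tend to zero.
\end{rem}

\subsection{Uniformly elliptic anisotropies}

The following regularity lemma adapts Grisvard's method \cite[Chapter~3]{Gr}.
See \cite{ACCFM} for related, more refined estimates when $\gamma$ is a norm.

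\begin{lem}\label{lem:reg}
Assume \eqref{eq:H}. Let $\phi\in L^2(\Omega)$, and let $v\in\K$ satisfy
$(A'(\nabla v),\nabla[\eta-v])\ge(\phi,\eta-v)$ for all $\eta\in\K$. Then
\[
\|v\|_2\le C(1+|\phi|_0),\qquad
|(A'(\nabla v),\nabla\eta)|\le C(1+|\phi|_0)\,|\eta|_0
\quad\forall\ \eta\in H^1(\Omega).
\]
\end{lem}
\begin{proof}
We first show that the solution $z\in H^1(\Omega)$ of
\begin{equation}\label{eq:ell}
(A'(\nabla z),\nabla\eta)+(z,\eta)=(\tilde\phi,\eta)
\qquad\forall\ \eta\in H^1(\Omega)
\end{equation}
satisfies $\|z\|_2\le C|\tilde\phi|_0$. Choose bounded convex $C^2$ domains
$\Omega_j\supset\Omega$ with $|\Omega_j\setminus\Omega|\to0$, and mollifications
$A_j$ of $A$, so that $mI\le A_j''\le MI$. Let $z_j$ solve \eqref{eq:ell} for
$A_j$ on $\Omega_j$, with $\tilde\phi$ extended by zero. The classical difference
quotient argument gives $z_j\in H^2(\Omega_j)$. Hence $J=A_j'(\nabla z_j)$
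belongs to $H^1(\Omega_j)^d$, and $J\cdot\nu=0$ on the boundary. For such a field
on a convex $C^2$ domain, \cite[Theorem~3.1.1.1]{Gr} gives
$\int(\nabla\cdot J)^2\ge\int\operatorname{tr}[(\nabla J)^2]$. Therefore
\[
\int_{\Omega_j}(z_j-\tilde\phi)^2\dx
\ge\int_{\Omega_j}\operatorname{tr}\big[(A_j''(\nabla z_j)\,\nabla^2z_j)^2\big]\dx
\ge m^2\int_{\Omega_j}|\nabla^2z_j|^2\dx .
\]
Testing with $z_j$ bounds the $H^1$ norm, and so
$\|z_j\|_{H^2(\Omega_j)}\le C(|\tilde\phi|_0+|A_j'(0)|)$, where $A_j'(0)\to0$. A
subsequence converges strongly in $H^1(\Omega)$. For smooth test functions the
integrals over $\Omega_j\setminus\Omega$ tend to zero. So the limit is $z$, and
the claim follows.

Now let $\psi(s)=s-\max\{-1,\min\{s,1\}\}$, and let $v_j\in H^1(\Omega)$ solve
\[
(A'(\nabla v_j),\nabla\eta)+(v_j+j\,\psi(v_j),\eta)=(\phi+v,\eta)
\qquad\forall\ \eta\in H^1(\Omega).
\]
The choice $\eta=\psi(v_j)$ gives $j\,|\psi(v_j)|_0\le|\phi+v|_0$. By the first
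step, $v_j$ satisfies both asserted bounds uniformly in $j$. A subsequence thus
converges in $H^1(\Omega)$ to some $\tilde v\in\K$. Since
$(\psi(v_j),\eta-v_j)\le0$ for $\eta\in\K$, we have
\[
(A'(\nabla\tilde v),\nabla[\eta-\tilde v])+(\tilde v-v-\phi,\eta-\tilde v)\ge0
\qquad\forall\ \eta\in\K .
\]
This strongly monotone problem is also solved by $v$. Hence $\tilde v=v$.
\end{proof}

We require of $U^0\in K^h$ that
\begin{equation}\label{eq:U0}
\|U^0\|_1\le C,\qquad|U^0-u_0|_0\le Ch,\qquad|(U^0-u_0,1)|\le Ch^2 .
\end{equation}
This holds for the lumped projection, defined by $(U^0,\chi)^h=(u_0,\chi)$ for
all $\chi\in S^h$. It also holds for $\pi^hu_0$ if $u_0\in H^2(\Omega)$. We call
$u_0$ \emph{regular} if $(u_0,w_0)$ satisfies \eqref{eq:Wb} for some $w_0\in Y$.
Under \eqref{eq:H}, regular data lie in $H^2(\Omega)$, by Lemma~\ref{lem:reg}.
Note that a weak solution is regular at almost every time.

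\begin{thm}\label{thm:err}
Assume \eqref{eq:ass} and \eqref{eq:U0}. Then a weak solution exists and $u$ is
unique. There is an $h_1>0$ such that, for $h\le h_1$ and arbitrary time steps,
\begin{equation}\label{eq:err}
\max_{0\le t\le T}\|U-u\|_{Y'}^2+\int_0^T\|U-u\|_1^2\dt
\le C\Big(h^2+\tau\sum_{n=1}^N\D^n\Big)\le C\,(h^2+\tau).
\end{equation}
If $u_0$ is regular and $U^0=\pi^hu_0$, then $\sum_n\D^n\le C(h+\tau)$, with $C$
independent of $T$, and consequently
\begin{equation}\label{eq:opt}
\|U-u\|_{L^\infty(0,T;Y')}+\|U-u\|_{L^2(0,T;H^1(\Omega))}\le C\,(h+\tau).
\end{equation}
\end{thm}
\begin{proof}
Existence follows from Theorem~\ref{thm:conv}. We prove \eqref{eq:err} for an
arbitrary weak solution, which also gives uniqueness of $u$. Let $e=U-u$ and
$\Theta=1+\|w\|_Y^2+\|W\|_Y^2$. As $B$ is fixed and $\tau\le T$, the bounds
\eqref{eq:apriori} and \eqref{eq:Wbd} hold for small $h$ and all time steps.
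Hence $\int_0^T\Theta\dt\le C$.

\emph{Step 1: the energies.} By \eqref{eq:Wb} and \eqref{eq:H}, for all
$\eta\in\K$,
\begin{equation}\label{eq:cevi}
(w,\eta-u)+\F(u)+\tfrac{\eps m}2|\nabla(\eta-u)|_0^2
\le\F(\eta)+\tfrac1{2\eps}|\eta-u|_0^2 .
\end{equation}
Lemma~\ref{lem:reg} gives $\|u\|_2^2\le C\Theta$. Its second estimate, with
\eqref{eq:H} and \eqref{eq:int}, gives
\[
\int_\Omega A(\nabla\pi^hu)-A(\nabla u)\dx
\le(A'(\nabla u),\nabla[\pi^hu-u])+\tfrac M2|\nabla(\pi^hu-u)|_0^2\le Ch^2\Theta .
\]
With \eqref{eq:lump} and \eqref{eq:int} we conclude that
\begin{equation}\label{eq:cons}
0\le\F(\chi)-\F^h(\chi)\le Ch^2\|\chi\|_1^2\quad\forall\ \chi\in K^h,\qquad
\F^h(\pi^hu)\le\F(u)+Ch^2\Theta .
\end{equation}

Let $t\in(t_{n-1},t_n)$, and write $U=U^n-\vartheta V^n$ with
$\vartheta\in(0,1)$. As in \cite{NSV}, we transfer the discrete inequality from
$U^n$ to $U$. By \eqref{eq:Sa} and the convexity of $A$,
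\begin{align*}
(W,U^n-U)^h&=-\vartheta\,\tau_na^h(W^n,W^n)
=\vartheta\,[\D^n+\F^h(U^n)-\F^h(U^{n-1})],\\
\F^h(U)&\le(1-\vartheta)\F^h(U^n)+\vartheta\F^h(U^{n-1})+\tfrac1{8\eps}|V^n|_h^2 .
\end{align*}
Thus $(W,U^n-U)^h+\F^h(U)\le\F^h(U^n)+C\D^n$. To this we add \eqref{eq:evi} with
$\chi=\pi^hu$ and \eqref{eq:cevi} with $\eta=U$. Using \eqref{eq:cons} and
$|\pi^hu-U^n|_h^2\le C(|e|_0^2+\D^n+h^2\Theta)$, we find that
\begin{equation}\label{eq:I}
I:=(W,\pi^hu-U)^h+(w,e)\le-\tfrac{\eps m}2|\nabla e|_0^2
+C\,(|e|_0^2+\D^n+h^2\Theta).
\end{equation}

\emph{Step 2: the time derivative.} We construct $E\in H^1(0,T)$, or at least
$E\geq0$ with $E^2$ absolutely continuous, such that $E(0)\le Ch$,
$\|e\|_{Y'}\le C(E+h)$ and
\begin{equation}\label{eq:E}
\tfrac12\ddt E^2\le I+\tfrac{\eps m}4|\nabla e|_0^2+C\,(|e|_0^2+h^2\Theta).
\end{equation}
For (AC) take $E=|e|_0$. Since $e_t=w-W$, \eqref{eq:std} gives
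\begin{align*}
\tfrac12\ddt E^2-I&=(W,u-\pi^hu)+[(W,\pi^hu-U)-(W,\pi^hu-U)^h]\\
&\le Ch^2\Theta+Ch\,|W|_0\,|\nabla e|_0,
\end{align*}
and \eqref{eq:E} follows.

For (N) let $c=|\Omega|^{-1}(U^0-u_0,1)$, and for (D) let $c=0$. Define
$\zeta(t)\in Y^h$, with mean value zero in case (N), by
\begin{equation}\label{eq:zeta}
(\nabla\zeta,\nabla\chi)=(U,\chi)^h-(u+c,\chi)\qquad\forall\ \chi\in Y^h .
\end{equation}
In case (N) this is solvable because both $U$ and $u$ conserve mass. Take
$E=|\nabla\zeta|_0$. The choice $\chi=\zeta(0)$ gives $E(0)\le Ch$, by
\eqref{eq:U0} and \eqref{eq:lump}. The choice $\chi=R^h\eta$ gives
$\|e\|_{Y'}\le C(E+h)$, by \eqref{eq:std}. Differentiating \eqref{eq:zeta} shows
that $\nabla\zeta_t=\nabla(R^hw-W)$. So \eqref{eq:zeta} with $\chi=R^hw-W$ yields
\begin{align*}
\tfrac12\ddt E^2-I={}&[(U,R^hw)^h-(U,R^hw)]+(e,R^hw-w)\\
&+[(W,u)-(W,\pi^hu)^h]-c\,(1,R^hw-W).
\end{align*}
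By \eqref{eq:std} and $|c|\le Ch^2$, the second term is at most
$Ch\|w\|_1|e|_0$, and the others are at most $Ch^2\Theta$. This proves
\eqref{eq:E}.

We now combine \eqref{eq:I} and \eqref{eq:E}, and bound $|e|_0$ by
\eqref{eq:ehr} with $\beta$ small. On $(t_{n-1},t_n)$ this gives
\[
\ddt E^2+\tfrac{\eps m}4\|e\|_1^2\le C\,(E^2+\D^n+h^2\Theta).
\]
Gronwall's lemma and \eqref{eq:apriori} yield \eqref{eq:err}.

\emph{Step 3: the initial gap.} Let $u_0$ be regular and $U^0=\pi^hu_0$. Let $z$
be a minimizer in the definition of $\Phi(U^0)$. Then $\F^h(z)\le\F^h(U^0)$, and
so $\|z\|_1\le C$. The bounds \eqref{eq:cevi} and \eqref{eq:cons} also hold for
the pair $(u_0,w_0)$. Together with \eqref{eq:ehr} they give
\[
\F^h(U^0)-\F^h(z)\le Ch^2+\|w_0\|_Y\|z-u_0\|_{Y'}+C\|z-u_0\|_{Y'}^2 .
\]
As $|z-u_0|\le2$, it follows from \eqref{eq:dual} and \eqref{eq:U0} that the
right hand side is at most $C(h+\|z-U^0\|_{-h})$. Hence
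\[
g(U^0)\le\sup_{s\ge0}\big\{C(h+s)-\tfrac1{2\sigma}s^2\big\}\le C\,(h+\tau).
\]
Theorem~\ref{thm:second} now gives $\sum_n\D^n\le C(h+\tau)$, and none of the
constants in this step involves $T$. Inserting this bound in \eqref{eq:err}
proves \eqref{eq:opt}.
\end{proof}

\begin{rem}\rm
Neither exponent in \eqref{eq:opt} can be raised. Consider (N) with
$\gamma=|\cdot|$, $B=I$, $\mu=1$, $\Omega=(0,1)^d$ and $\eps\pi>1$. Then
$u=\frac12\exp(-(\eps\pi^4-\eps^{-1}\pi^2)t)\cos\pi x_1$ is a solution with
regular data. On quasi-uniform meshes its distance to $S^h$ in $H^1(\Omega)$ is
of exact order $h$. In the limit $h\to0$, each time step multiplies the amplitude
by $(1+\tau\eps^{-1}\pi^2)/(1+\tau\eps\pi^4)$, which leaves an error of exact
order $\tau$.
\end{rem}

\begin{rem}\rm
We close with the limits of these results. The threshold $\rho^2\le2\mu$ is
shown to be sharp for the pointwise inequality in Theorem~\ref{thm:char}; we do
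not claim that the energy must increase beyond it. The constants in
\eqref{eq:err} and \eqref{eq:opt} come from Gronwall's lemma, and they are not
uniform in $\eps$, $m$ or $M$. For variable positive mobilities, and for convex
anisotropies that violate \eqref{eq:H}, we obtain convergence of subsequences but
no rate. For degenerate mobilities and for nonconvex anisotropies we prove
stability only.
\end{rem}

\end{document}
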